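# Nested invariance determines the prior in Bayesian variable selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The criteria in use for objective Bayesian model selection narrow the choice of prior but leave an infinite-dimensional class. We show that one further criterion, invariance of the Bayes factor for every nested pair of models, settles the choice for variable selection in normal linear models. For every design and sample size, it leaves one free constant. The prior is a beta-prime mixture of $g$-priors, and its Bayes factors are exactly O'Hagan's fractional Bayes factors. The characterization is stable: any priors that nearly satisfy the criterion give nearly these Bayes factors, with an error bound free of the sample size and the dimension. The prior depends on the size of the largest model entertained, and we prove that this cannot be avoided. We also determine the prior when the variance is known and, asymptotically, in exponential families.

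## 1. Introduction

### 1.1. Background

A Bayes factor between models of different dimensions remains sensitive to the priors however much data are collected. Many default choices have therefore been put forward, including those of Jeffreys (1961), Zellner and Siow (1980), Zellner (1986), O'Hagan (1995), Berger and Pericchi (1996), Liang et al. (2008) and Maruyama and George (2011). They lead to different answers.

Bayarri, Berger, Forte and García-Donato (2012) asked whether the prior could instead be deduced from criteria. For variable selection, their seven criteria fix the prior for the common parameters and the way in which the other coefficients are centered and scaled. The shape of the prior remains free, and they completed their "robust prior" by appeal to convenience and further arguments.

Their invariance criterion concerns the null model only. Here we ask for the same invariance in every nested comparison, so that the evidence for adding variables to a model is unaffected by the coefficients already in it. This turns out to be enough. With no assumption on the form of the priors, it forces every Bayes factor to be a constant times a power of the likelihood ratio, with one power for all comparisons. Normalization then fixes the constants, and the result is the fractional Bayes factor. An approximate version of the criterion gives an approximate version of the conclusion.

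Several earlier lines of work are related.

* Som, Hans and MacEachern (2014, 2016) found that, under the robust and hyper-$g$ priors, a large coefficient common to two models drives the Bayes factor toward the smaller model. They called this the *conditional Lindley paradox*. They and Porwal and Rodríguez (2024) prevent the limiting Bayes factor from vanishing, under orthogonality conditions, by using several $g$'s. The latter authors regard this as unattainable with a single $g$. The prior obtained here has a single $g$ and removes the dependence on common coefficients entirely, for all designs.
* Kiefer and Schwartz (1965) constructed priors whose Bayes tests are likelihood ratio tests. The beta-prime integral that we use is that of Maruyama and George (2011). Our existence statement, Proposition 2, is their calculation with other parameter values. The contribution of this paper is the converse and its stability.
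* Johnson (2005), Hu and Johnson (2009) and Held, Sabanés Bové and Gravestock (2015) build Bayes factors from test statistics. Dawid and Lauritzen (2001) and Consonni and Veronese (2008) study compatibility of priors across models.
* Geiger and Heckerman (2002) characterize priors for graphical models by a functional equation, starting from independence assumptions. The iteration in our stability proof is in the spirit of Hyers (1941).

Section 2 states the criterion. Section 3 determines the prior for variable selection, and Section 4 treats exponential families. The formulas needed in practice are collected in Section 5.

### 1.2. Notation

Let $y\in\mathbb R^n$, let $X_0$ be an $n\times k_0$ matrix of variables common to all models, and let $x_1,\dots,x_p$ be the candidate variables. The models are

$$M_S:\ y\sim N_n(X_0\beta_0+X_S\beta_S,\ \sigma^2I),\qquad S\subset\{1,\dots,p\},\quad |S|\le K. \tag{1}$$

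We assume that $2\le K\le p$, that $n>k_0+K$, and that each $(X_0,X_S)$ has full column rank $d_S=k_0+|S|$. The usual problem has $K=p$, but $p>n$ is allowed. As a subscript, $0$ stands for the empty set and $j$ for $\{j\}$.

Let $L_S$ be the column space of $(X_0,X_S)$ and $P_S$ the orthogonal projection on it. Put

$$\mathrm{SSE}_S=\|(I-P_S)y\|^2,\qquad Q_{ST}=\mathrm{SSE}_S/\mathrm{SSE}_T,\qquad V_S=(I-P_0)X_S .$$

A prior for $M_S$ is any nonzero measure $\pi_S$, proper or not, whose marginal likelihood $m_S(y)$ is finite for $y\notin L_S$. The Bayes factors and posterior probabilities are

$$B_{ST}(y)=\frac{m_S(y)}{m_T(y)},\qquad \Pr(M_S\mid y)\propto \Pr(M_S)\,B_{S0}(y). \tag{2}$$

## 2. Criteria for model selection priors

### 2.1. The existing criteria

The criteria of Bayarri et al. (2012) are:

* propriety of the conditional priors;
* model selection, information and intrinsic prior consistency;
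* predictive matching;
* measurement and group invariance.

Together with the right-Haar argument of Berger, Pericchi and Varshavsky (1998), they lead to priors of the following form.

**Definition 1.** The priors are *conventional* if, under each $M_S$,

$$\pi_S(\beta_0,\sigma)=\sigma^{-1},\qquad \beta_S/\sigma\mid\beta_0,\sigma\ \sim\ H_S, \tag{3}$$

for some probability measure $H_S$. They are *normalized* if they are conventional, or if all of them are proper.

The question is how to choose the $H_S$. For any conventional priors, $B_{S0}$ is invariant under the maps $y\mapsto cy+v$ with $c>0$ and $v\in L_0$.

### 2.2. Nested invariance

In comparing $M_S$ with a submodel $M_T$, it is $M_T$ that plays the part of the null model. Both models are invariant under a larger group, whose translations range over $L_T$.

**Criterion 1 (Nested invariance).** For every $T\subset S$,

$$B_{ST}(cy+v)=B_{ST}(y)\qquad\text{for all } c>0,\ v\in L_T,\ y\notin L_S. \tag{4}$$

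The classical $F$ tests have this property. It also has a meaning in terms of error probabilities alone.

**Proposition 1.** *Criterion 1 holds if and only if, for every $T\subset S$, the distribution of $B_{ST}$ under $M_S$ depends on the parameters only through $(I-P_T)E(y)/\sigma$.*

*Proof.* See Appendix A.1.

**Example.** If $H_S$ is the mixture of $N(0,g(V_S^tV_S)^{-1})$ over a density $p_S(g)$, then

$$B_{S0}=\int_0^\infty(1+g)^{(n-d_S)/2}(1+gQ_{S0})^{-(n-k_0)/2}\,p_S(g)\,dg . \tag{5}$$

For the robust, Zellner–Siow and default hyper-$g$ priors, $p_S(g)$ is asymptotically proportional to $g^{-3/2}$. When $n>d_S+1$, the substitution $g=h/Q_{S0}$ shows that $B_{S0}$ is of order $Q_{S0}^{-(n-d_S-1)/2}$ as $Q_{S0}\to0$.

Now take $v\in L_T\setminus L_0$ and let $\tau\to\infty$. The $F$ statistic of $y+\tau v$ for testing $M_T$ against $M_S$ does not change, yet $B_{ST}(y+\tau v)$ is of order $\tau^{-(|S|-|T|)}$. This is the conditional Lindley paradox.

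### 2.3. Approximate invariance

One might accept a small violation of (4), so we measure its size.

**Definition 2.** The *invariance defect* of the priors is

$$\eta=\sup\bigl|\log B_{ST}(cy+v)-\log B_{ST}(y)\bigr|, \tag{6}$$

where the supremum is over $T\subset S$, $c>0$, $v\in L_T$ and $y\notin L_S$.

Criterion 1 says that $\eta=0$. In the example, $\eta=\infty$.

## 3. The prior for variable selection in normal linear models

### 3.1. Proposed prior (the "fractional prior")

We first describe the prior to which the criterion will lead. For $k_0+K<\nu<n$, let

$$\pi_S^\nu(\beta_0,\beta_S,\sigma)=\sigma^{-1}\int_0^\infty N\bigl(\beta_S\mid 0,\ g\sigma^2(V_S^tV_S)^{-1}\bigr)\,p_S^\nu(g)\,dg, \tag{7}$$

where

$$p_S^\nu(g)=\frac{g^{(n-\nu)/2-1}(1+g)^{-(n-d_S)/2}}{\mathrm{Beta}\{(n-\nu)/2,\ (\nu-d_S)/2\}},\qquad g>0. \tag{8}$$

Thus $g$ is the ratio of independent $\chi^2_{n-\nu}$ and $\chi^2_{\nu-d_S}$ variables. We include the degenerate case $\nu=n$, in which $g=0$.

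**Proposition 2.** *The Bayes factors of the priors (7) are*

$$B^\nu_{ST}=\frac{c^\nu_S}{c^\nu_T}\,Q_{ST}^{-(n-\nu)/2},\qquad c_S^\nu=\frac{\Gamma\{(n-d_S)/2\}}{\Gamma\{(\nu-d_S)/2\}}. \tag{9}$$

*These are the fractional Bayes factors of O'Hagan (1995), computed from the prior $1/\sigma$ with training fraction $\nu/n$.*

*Proof.* See Appendix A.2.

Fractional Bayes factors are usually justified as large-sample approximations to true Bayes factors [Berger and Pericchi (2001)]. Here the correspondence is exact. Maruyama and George (2011) keep the tail index of the mixing density the same for all models. In (8) it is $\nu$ that is kept the same, so larger models have heavier tails.

For $T\subset S$, formula (9) is unchanged if $M_T$ is declared to be the null model. The conflict between null-based and full-based Bayes factors discussed by Liang et al. (2008) therefore does not arise.

### 3.2. Justification of the prior

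#### 3.2.1. Uniqueness

**Result 1.** *Consider the models (1), with any design and any $n>k_0+K$.*

(i) *Arbitrary priors satisfy Criterion 1 if and only if there are $\alpha\ge0$ and $c_S>0$ such that, for all $S$ and $T$,*

$$B_{ST}=(c_S/c_T)\,Q_{ST}^{-\alpha}. \tag{10}$$

(ii) *Normalized priors satisfy Criterion 1 if and only if $B_{ST}=B^\nu_{ST}$ for all $S,T$ and a single $\nu\in(k_0+K,\,n]$.*

(iii) *Conventional priors satisfy Criterion 1 if and only if $\pi_S=\pi^\nu_S$ for all $S$ and a single $\nu\in(k_0+K,\,n]$.*

*Proof.* See Appendix A.5.

No symmetry, smoothness or mixture structure is assumed. The centering at zero, the scale matrix $(V_S^tV_S)^{-1}$, the normal mixture form, the mixing density and its dependence on dimension are all consequences. Part (ii) covers subjective proper priors as well. Part (i) shows that Criterion 1 is equivalent to requiring each nested Bayes factor to be a function of its $F$ statistic.

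#### 3.2.2. Stability

Relaxing the criterion slightly does not produce essentially different procedures. Let

$$\kappa=\min_{i\ne j}\frac{|V_i^tV_j|}{\|V_i\|\,\|V_j\|}$$

be the *smallest* absolute correlation between two candidate variables, adjusted for $X_0$. Our rank assumption gives $\kappa<1$.

**Result 2.** *There is an absolute constant $C$ with the following property. For any priors with defect $\eta<\infty$, there are $\alpha\ge0$ and $c_S>0$ such that, for all $y\notin L_S\cup L_T$,*

$$\left|\log\frac{B_{ST}(y)}{(c_S/c_T)\,Q_{ST}^{-\alpha}}\right|\le
\begin{cases}C\eta, & \text{if neither model is } M_0,\\ C\eta/\sqrt{1-\kappa^2}, & \text{otherwise.}\end{cases} \tag{11}$$

*If the priors are normalized, the denominator can be taken to be $B^\nu_{ST}$, with $\nu=n-2\alpha\in(k_0+K,\,n]$.*

*Proof.* See Appendices A.3 and A.4.

The constant $C$ does not depend on $n$, $p$, $K$, the design or the priors, and the bound covers nonnested pairs. Normalized priors thus fall into two classes. Either some nested Bayes factor can be changed by an arbitrarily large factor through transformations that preserve both models, or all the Bayes factors are within a bounded factor of fractional Bayes factors.

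### 3.3. Choosing $\nu$

#### 3.3.1. The other criteria

The fractional prior is conventional and is unaffected by units of measurement. It also inherits two predictive matching properties from Results 2 and 3 of Bayarri et al. (2012). With the mixing density held fixed, every proper mixture of $g$-priors gives equal marginals to all models for samples of size $k_0+1$, and gives $B_{S0}=1$ for samples of size $d_S$. The consistency criteria hold as well, two of them in a strengthened form.

**Result 3.** *Let $k_0+K<\nu<n$.*

(i) *For $T\subsetneq S$, $B^\nu_{ST}$ increases to infinity with the $F$ statistic. At every parameter value of $M_T$, it has expectation one, so that $P(B^\nu_{ST}\ge t)\le1/t$.*

(ii) *If $\nu$ is fixed and $V_S^tV_S/n\to\Xi_S$, a positive definite matrix, then the conditional prior of $\beta_S$ converges to the Student distribution with $\nu-d_S$ degrees of freedom and density proportional to*

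$$\bigl(1+\beta_S^t\Xi_S\beta_S/\sigma^2\bigr)^{-(\nu-k_0)/2}. \tag{12}$$

(iii) *Fix $k_0$, $p$, $K$, $\nu$ and positive prior model probabilities, and let $\Delta_n/\log n\to\infty$. Under $M_T$, $\Pr(M_T\mid y)\to1$ in probability, uniformly over all designs and parameter values for which*

$$\|(I-P_S)E(y)\|^2/\sigma^2\ge\Delta_n\quad\text{for every }S\not\supset T .$$

*Proof.* See Appendix A.6.

Part (iii) places no upper bound on the coefficients. The priors in the example of Section 2.2 do not have this property when $|T|\ge2$, because one sufficiently large coefficient makes them discard the others.

#### 3.3.2. A specific choice

Criterion 1 does not determine $\nu$, but the earlier criteria point to one value. If $\nu\to\infty$, then $g/n\to0$ and the prior collapses onto the null model. If $\nu\downarrow k_0+K$, the priors of the largest models escape to infinity. We therefore take $\nu$ to be free of $n$.

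The Bayes factors (9) are then identically one precisely when $n=\nu$. The minimal sample size at which all the models can be fitted with the prior $1/\sigma$ is $k_0+K+1$. Exact predictive matching at that size gives

$$\nu=k_0+K+1 .$$

Information consistency then holds at every larger sample size. For the largest models, (12) becomes the Cauchy prior of Zellner and Siow (1980).

#### 3.3.3. Dependence on the largest model

The prior for a small model now depends on $K$. Call a rule for assigning normalized priors *local* if the prior of each model does not depend on which other models are entertained. All the priors in the example of Section 2.2 are local.

**Corollary 1.** *Fix $X_0$ and $x_1$, with $n\ge k_0+3$. For a local rule, let $\eta_n$ be the supremum of the defect over all problems (1) containing these variables. Then, for every $y\notin L_1$,*

$$C\eta_n\ \ge\ \log B_{10}(y)+\tfrac12\log Q_{10}(y). \tag{13}$$

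*Hence no local rule is both model selection consistent and of bounded defect.*

*Proof.* Add $n-k_0-2$ variables orthogonal to each other and to $L_1$, and take $K=p=n-k_0-1$. This does not change $B_{10}$. In Result 2 we now have $\kappa=0$ and $\nu>n-1$. Since $c_1^\nu\le c_0^\nu$ by (A.10) below, $B^\nu_{10}\le Q_{10}^{-1/2}$, which gives (13).

Under $M_1$ with fixed $\beta_1\ne0$, and with $\|V_1\|^2/n$ tending to a finite positive limit, $Q_{10}$ has a positive limit. Consistency requires $B_{10}\to\infty$, so $\eta_n\to\infty$. ∎

When $B_{10}$ grows exponentially, as it usually does, the defect grows at least linearly in $n$. One must choose between locality and even approximate invariance.

### 3.4. A simpler case

Suppose that $\sigma$ is known. Criterion 1 is then read with $c=1$, and it singles out the prior of Zellner (1986).

**Result 4.** *Let $\beta_0$ have a flat prior and, independently, let $\beta_S$ have a proper prior symmetric about zero. Suppose that the graph joining $i$ and $j$ when $V_i^tV_j\neq0$ is connected. Then Criterion 1 holds if and only if $\beta_S\sim N(0,g\sigma^2(V_S^tV_S)^{-1})$ for all $S$, with one constant $g\ge0$.*

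*Proof.* See Appendix A.7.

Some condition on the design is needed here. For orthogonal variables and known $\sigma$, independent priors on the coefficients also satisfy the criterion.

## 4. Exponential families

Most models have no useful group. However, Result 1 shows that Criterion 1 amounts to dependence on the likelihood ratio alone, and this can be asked of any model in large samples.

Let $y_1,\dots,y_n$ be i.i.d. from a minimal exponential family $\exp\{\theta^tu(y)-\psi(\theta)\}$ with open natural parameter space $\Theta\subset\mathbb R^{k_0+p}$. For $|S|\le K$, with $2\le K\le p$, model $M_S$ has parameter space

$$\Theta_S=\{\theta\in\Theta:\theta^{(k_0+j)}=0\text{ for } j\notin S\},$$

where superscripts denote coordinates and $\Theta_0$ is nonempty. This covers log-linear models, Gaussian graphical models, and generalized linear models with canonical link on a replicated design.

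Write $\mathrm{KL}(\theta,\theta')=E_\theta\log(f_\theta/f_{\theta'})$, and let $\theta_T$ minimize $\mathrm{KL}(\theta,\cdot)$ over $\Theta_T$. Let $J_S$ be the Jeffreys density of $M_S$, and $\Lambda_{ST}$ the ratio of maximized likelihoods.

We consider priors with positive continuous densities $\pi_S$ that do not depend on $n$, and whose marginals are almost surely finite for large $n$. Put $\phi_S=\log(\pi_S/J_S)$. For $T\subset S$ and $\theta\in\Theta_S$, almost surely $n^{-1}\log\Lambda_{ST}\to\mathrm{KL}(\theta,\theta_T)$ and, by Laplace's method,

$$\log B_{ST}-\log\Lambda_{ST}+\frac{|S|-|T|}{2}\log\frac{n}{2\pi}\ \longrightarrow\ \phi_S(\theta)-\phi_T(\theta_T). \tag{14}$$

**Criterion 2 (Likelihood ratio dependence).** For every $T\subset S$, the limit in (14) depends on $\theta\in\Theta_S$ only through the limit of $n^{-1}\log\Lambda_{ST}$.

**Result 5.** *Criterion 2 holds if and only if there are a real number $\nu$ and constants $c_S>0$ such that, for all $S$,*

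$$\pi_S(\theta)=c_S\,J_S(\theta)\,\frac{\pi_0(\theta_0)}{J_0(\theta_0)}\,\exp\{-\nu\,\mathrm{KL}(\theta,\theta_0)\}. \tag{15}$$

*Proof.* See Appendix A.8.

Once the null prior is given, one constant again determines the shape of every prior, and propriety fixes the $c_S$. In logistic regression the $J_S$ are integrable [Chen, Ibrahim and Kim (2008)], so $\pi_0\propto J_0$ and any $\nu\ge0$ give proper priors. In the normal linear model, with $\pi_0=1/\sigma$ and the divergence measured per observation, (15) reproduces (12).

Priors of the form (15) have been proposed on other grounds as entropic priors [Caticha and Preuss (2004)]. They are also related to the divergence-based priors of Bayarri and García-Donato (2008). Unlike the results of Section 3, Result 5 is asymptotic, and it leaves the null prior to be chosen.

## 5. Methodological summary for variable selection

Let $K$ be the largest number of candidate variables allowed in a model, with $n>k_0+K+1$. The recommended prior for $M_S$ is

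$$\pi(\beta_0,\sigma)=\sigma^{-1},\qquad \beta_S\mid\sigma,g\sim N\bigl(0,g\sigma^2(V_S^tV_S)^{-1}\bigr),\qquad g\sim\frac{\chi^2_{n-k_0-K-1}}{\chi^2_{K+1-|S|}},$$

with independent chi-squared variables. The posterior model probabilities are

$$\Pr(M_S\mid y)\ \propto\ \Pr(M_S)\,\frac{\Gamma\{(n-k_0-|S|)/2\}}{\Gamma\{(K+1-|S|)/2\}}\ \mathrm{SSE}_S^{-(n-k_0-K-1)/2}.$$

Since $K+1$ residual degrees of freedom of the null model are spent on the prior, $K$ should be well below $n$. The probabilities $\Pr(M_S)$ are not restricted by our criteria. For their choice, see Scott and Berger (2010) and Berger, García-Donato and Pericchi (2026).

## Appendix

### A.1. Preliminaries and proof of Proposition 1

**Lemma 1.** (a) *For any prior, $m_S$ is positive and continuous off $L_S$. It depends on $y$ only through $(P_Sy,\mathrm{SSE}_S)$, and it is decreasing in $\mathrm{SSE}_S$.*

(b) *For conventional priors, $B_{S0}$ has expectation one under $M_0$, and the function $B_{S0}$ determines $H_S$.*

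*Proof.* (a) The form of the dependence and the monotonicity can be read from the likelihood. As a function of $(P_Sy,\|y\|^2)$, $m_S$ is a Laplace transform that is finite on the open convex set $\{(a,q):a\in L_S,\ q>\|a\|^2\}$. It is therefore continuous there.

(b) Let $u=(I-P_0)y/\mathrm{SSE}_0^{1/2}$, let $R^2\sim\chi^2_{n-k_0}$, and let $\tilde H$ be the law of $z=V_S\beta_S/\sigma$. Integrating out $\beta_0$ and changing variables from $\sigma$ to $\mathrm{SSE}_0^{1/2}/\sigma$ gives

$$B_{S0}(y)=\int E\exp\bigl(R\,u^tz-\|z\|^2/2\bigr)\,\tilde H(dz). \tag{A.1}$$

Under $M_0$, with $R$ independent of $y$, the vector $Ru$ is standard normal on $L_0^\perp$. Hence (A.1) has expectation one.

For $y\notin L_S$, the vector $P_Su$ ranges over the open unit ball of the column space of $V_S$. Moreover,

$$E\exp\bigl(R\|P_Su\|\,\|z\|-\|z\|^2/2\bigr)\le E\exp\bigl(R^2\|P_Su\|^2/2\bigr)<\infty .$$

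So (A.1) is finite and can be expanded as a power series in $P_Su$. Its coefficients determine all moments of $e^{-\|z\|^2/2}\tilde H(dz)$. This measure has exponential moments of every order, so it is determined by its moments. ∎

*Proof of Proposition 1.* Write $y=\mu+\sigma\varepsilon$. Under (4), $B_{ST}(y)=B_{ST}\{(I-P_T)\mu/\sigma+\varepsilon\}$, which proves one direction.

For the other, we use the standard completeness argument for invariant power functions. The map $y\mapsto cy+v$ leaves $(I-P_T)\mu/\sigma$ unchanged. For a bounded strictly increasing $h$, the statistics $h\{B_{ST}(cy+v)\}$ and $h\{B_{ST}(y)\}$ therefore have equal expectations throughout $M_S$. By Lemma 1, both are continuous functions of the complete statistic $(P_Sy,\mathrm{SSE}_S)$. They agree almost everywhere, and hence everywhere off $L_S$. ∎

### A.2. Proof of Proposition 2

The case $\nu=n$ is trivial. Otherwise put $\alpha=(n-\nu)/2$. Formula (5) follows from (A.1) by a normal integration. On inserting (8), the powers of $1+g$ cancel, and

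$$\int_0^\infty g^{\alpha-1}(1+gQ_{S0})^{-(n-k_0)/2}\,dg=Q_{S0}^{-\alpha}\,\mathrm{Beta}\{\alpha,(\nu-k_0)/2\}.$$

Dividing by $\mathrm{Beta}\{\alpha,(\nu-d_S)/2\}$ gives (9) for $T=0$, and hence for all $T$.

The integral of the likelihood of $M_S$, raised to the power $b$, against $\sigma^{-1}d\beta_0\,d\beta_S\,d\sigma$ is

$$\tfrac12\,b^{-nb/2}\,\bigl|(X_0,X_S)^t(X_0,X_S)\bigr|^{-1/2}\,\Gamma\{(nb-d_S)/2\}\,(\pi\,\mathrm{SSE}_S)^{-(nb-d_S)/2}.$$

The fractional marginal likelihood is the ratio of the values at $b=1$ and $b=\nu/n$. It equals $c^\nu_S\,\mathrm{SSE}_S^{-\alpha}$ times a factor common to all models. ∎

### A.3. Adding two variables in either order

In this and the next subsection, $\eta<\infty$. The symbol $O(\eta)$ denotes a quantity bounded by an absolute constant times $\eta$, and "const" denotes a number not depending on the argument.

For $|T|<K$ and $j\notin T$, write $Tj=T\cup\{j\}$. Let $e_{j|T}$ be the unit vector in the direction of $(I-P_T)x_j$, and define

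$$r_{j|T}(y)=\frac{e_{j|T}^ty}{\mathrm{SSE}_T^{1/2}},\qquad s(r)=-\log(1-r^2),$$

so that $s(r_{j|T})=-\log Q_{Tj,T}$. For $|r|<1$, put

$$f_{j|T}(r)=\log B_{Tj,T}\bigl(r\,e_{j|T}+\sqrt{1-r^2}\,w\bigr),$$

where $w$ is a unit vector orthogonal to $L_{Tj}$. By Lemma 1, $f_{j|T}$ is continuous and does not depend on $w$. The vector $(I-P_T)y/\mathrm{SSE}_T^{1/2}$ has the form of the argument above, and it also has the form $cy+v$ with $v\in L_T$. Hence

$$\bigl|\log B_{Tj,T}(y)-f_{j|T}\{r_{j|T}(y)\}\bigr|\le\eta,\qquad y\notin L_{Tj}. \tag{A.2}$$

**Lemma 2.** *Let $|T|\le K-2$, let $i,j\notin T$ be distinct, and let $\gamma\in(0,\pi/2]$ be the angle between the lines spanned by $e_{i|T}$ and $e_{j|T}$. There is a real number $\alpha$ such that, on $(-1,1)$:*

(a) *each of $f_{j|Ti}-\alpha s$ and $f_{i|Tj}-\alpha s$ equals $\mathrm{const}+O(\eta)$;*

(b) *each of $f_{i|T}-\alpha s$ and $f_{j|T}-\alpha s$ equals $\mathrm{const}+O(\eta/\sin\gamma)$.*

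*Proof.* We drop $T$ from the subscripts. Changing the sign of $x_j$ if necessary, we have $e_j=\cos\gamma\,e_i+\sin\gamma\,e_{j|i}$.

The Bayes factor for adding both variables can be factored in two ways, and so can the ratio of sums of squares. With (A.2), this gives, for $y\notin L_{Tij}$,

$$\bigl|f_i(r_i)+f_{j|i}(r_{j|i})-f_j(r_j)-f_{i|j}(r_{i|j})\bigr|\le4\eta, \tag{A.3}$$

$$s(r_i)+s(r_{j|i})=s(r_j)+s(r_{i|j}). \tag{A.4}$$

Fix a unit vector $w$ orthogonal to $L_{Tij}$. For $0<t<\pi$ and $|r|<1$, let

$$y(t,r)=\cos t\;e_i+\sin t\,\bigl(r\,e_{j|i}+\sqrt{1-r^2}\,w\bigr).$$

At this point,

$$r_i=\cos t,\qquad r_{j|i}=r,\qquad r_j=\cos\gamma\cos t+r\sin\gamma\sin t. \tag{A.5}$$

*Step 1: a limiting relation.* Fix $r$ and let $t\downarrow0$. Then $r_j\to\cos\gamma<1$. Also $r_{i|j}>0$ for small $t$, since $e_{i|j}^te_i=\sin\gamma>0$.

Let $z(t,r)$ be the value of $s(r_{i|j})$ at $y(t,r)$. By (A.4) and (A.5), it is continuous in $t$, and

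$$z(t,r)\to\infty,\qquad z(t,r)-z(t,0)\to s(r).$$

Define $G(z)=f_{i|j}(\sqrt{1-e^{-z}})$ for $z\ge0$, and $\delta(r)=f_{j|i}(r)-f_{j|i}(0)$. Compare (A.3) at $y(t,r)$ and at $y(t,0)$. The terms $f_i(\cos t)$ cancel, and both $f_j$ terms tend to $f_j(\cos\gamma)$. Therefore

$$\limsup_{t\downarrow0}\ \bigl|G\{z(t,r)\}-G\{z(t,0)\}-\delta(r)\bigr|\le8\eta. \tag{A.6}$$

*Step 2: iteration.* Fix $r\ne0$ and $0<\epsilon<s(r)$. By the intermediate value theorem, every sufficiently large $z$ equals $z(t,r)$ for some small $t$. Taking $z'=z(t,0)$ and using Step 1, we find a $z_0$ such that every $z>z_0$ has a companion $z'\ge0$ with

$$|z-z'-s(r)|\le\epsilon,\qquad |G(z)-G(z')-\delta(r)|\le8\eta+\epsilon .$$

Start from $z$ and pass to companions until $[0,z_0]$ is reached. If this takes $N$ steps, then

$$|z-Ns(r)|\le N\epsilon+z_0,\qquad |G(z)-N\delta(r)|\le N(8\eta+\epsilon)+\max_{[0,z_0]}|G| .$$

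Let $z\to\infty$ and then $\epsilon\downarrow0$. It follows that every limit point of $G(z)/z$ is within $8\eta/s(r)$ of $\delta(r)/s(r)$. Since $s(r)$ can be arbitrarily large, $G(z)/z$ has a finite limit $\alpha$, and

$$|f_{j|i}(r)-f_{j|i}(0)-\alpha s(r)|\le8\eta,\qquad |r|<1 .$$

Exchanging $i$ and $j$ gives the same bound for $f_{i|j}$, with some exponent $\alpha'$. That bound implies $G(z)/z\to\alpha'$, so $\alpha'=\alpha$. This proves (a).

*Step 3: the first variable added.* Put $F_i=f_i-\alpha s$ and $F_j=f_j-\alpha s$. By (a), (A.3) and (A.4),

$$F_i(r_i)-F_j(r_j)=\mathrm{const}+O(\eta). \tag{A.7}$$

By (A.5), when $r_i=\cos t$, the value $r_j$ can be any point of the interval $(\cos(t+\gamma),\cos(t-\gamma))$. The intervals for $0<t_1<t_2<\pi$ overlap if $t_2-t_1<2\gamma$. Indeed, the two differences

$$\cos(t_2-\gamma)-\cos(t_1+\gamma),\qquad \cos(t_1-\gamma)-\cos(t_2+\gamma)$$

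equal $2\sin\{(t_1+t_2)/2\}\sin\{\gamma\mp(t_2-t_1)/2\}$, and are then positive. Using a common value of $r_j$ in (A.7) gives $F_i(\cos t_1)-F_i(\cos t_2)=O(\eta)$.

Any two points of $(0,\pi)$ are joined by at most $\lceil\pi/(2\gamma)\rceil\le\pi/\sin\gamma$ such steps. This proves (b) for $i$, and the case of $j$ is symmetric. ∎

### A.4. Proof of Result 2

*Step 1: a common exponent.* Every $f_{j|T}$ occurs in Lemma 2, in part (a) if $T$ is nonempty and in part (b) if $T$ is empty. So there is a unique $\alpha_{j|T}$ for which $f_{j|T}-\alpha_{j|T}\,s$ is bounded. The lemma gives $\alpha_{j|Ti}=\alpha_{j|T}=\alpha_{i|T}$. Removing the elements of $T$ one at a time shows that all these exponents have one value $\alpha$.

Define

$$D(S,T)=\log B_{ST}+\alpha\log Q_{ST}.$$

This function of $y$ is continuous off $L_S\cup L_T$, and $D(S,T)+D(T,U)=D(S,U)$. For $T\subset S$, it changes by at most $\eta$ under the transformations in (4). Bounds proved outside a finite union of proper subspaces extend by continuity to wherever $D$ is defined.

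By (A.2) and Lemma 2(a),

$$D(Tj,T)=\mathrm{const}+O(\eta)\qquad\text{if $T$ is nonempty}. \tag{A.8}$$

Applying this twice,

$$D(i,j)=D(\{i,j\},j)-D(\{i,j\},i)=\mathrm{const}+O(\eta). \tag{A.9}$$

*Step 2: models of any size.* Summing (A.8) along a chain would lose a factor $|S|$, which we avoid as follows. Let $|S|\ge2$, $j\in S$, $U=S\setminus\{j\}$ and $i\in U$. For $y\notin L_S$, put $y_\tau=y+\tau x_j$. Then

$$D(S,j)(y)=D(S,j)(y_\tau)+O(\eta)=\{D(S,U)+D(U,i)+D(i,j)\}(y_\tau)+O(\eta).$$

The first and third terms in braces are $\mathrm{const}+O(\eta)$, by (A.8) and (A.9). The second equals $D(U,i)(x_j+y/\tau)+O(\eta)$. Since $x_j\notin L_U$, we have $D(U,i)(x_j+y/\tau)\to D(U,i)(x_j)$ as $\tau\to\infty$, and this limit does not involve $y$. Hence $D(S,j)=\mathrm{const}+O(\eta)$.

Label the variables so that the pair $\{1,2\}$ attains $\kappa$. With (A.9), we obtain constants $c_S$, with $c_1=1$, such that

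$$D(S,1)=\log c_S+O(\eta)\qquad\text{for every nonempty }S .$$

Lemma 2(b) for this pair, together with (A.2), gives a $c_0$ such that $D(0,1)=\log c_0+O(\eta/\sqrt{1-\kappa^2})$. Subtracting these relations yields (11).

*Step 3: the sign of $\alpha$.* Let $y=x_1+\epsilon w$, where $w\ne0$ is orthogonal to $L_1$, and let $\epsilon\downarrow0$. By Lemma 1, $m_1(y)$ increases and $m_0(y)\to m_0(x_1)<\infty$. Thus $B_{10}$ stays away from zero while $Q_{10}\to0$. Since $D(1,0)$ is bounded, $\alpha\ge0$.

*Step 4: normalization.* Let $T\subsetneq S$. Under $M_T$, the statistic $Q_{ST}$ has the $\mathrm{Beta}\{(n-d_S)/2,(d_S-d_T)/2\}$ distribution and is independent of $(P_Ty,\mathrm{SSE}_T)$. With $\nu=n-2\alpha$,

$$E\,Q_{ST}^{-\alpha}=c_T^\nu/c_S^\nu\quad\text{if }\nu>d_S,\qquad E\,Q_{ST}^{-\alpha}=\infty\quad\text{otherwise}. \tag{A.10}$$

For normalized priors, there is a probability density under which $Q_{ST}$ has this distribution and $B_{ST}$ has expectation one. For proper priors, take $m_T$. For conventional priors, take $B_{T0}(y)N_n(y\mid0,I)$ and use Lemma 1 and the independence just noted.

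Integrating the bounds on $B_{ST}$ given by (11), for a model with $|S|=K$, shows that $\nu>k_0+K$. For any nested pair, the same integration shows that $\log(c_S/c_T)$ and $\log(c_S^\nu/c_T^\nu)$ differ by at most the right side of (11).

Any two nonempty sets are joined by at most four nested steps through nonempty sets, namely $S\supset\{i\}\subset\{i,j\}\supset\{j\}\subset T$. The null model is nested in every model. So the $c_S$ can be replaced by the $c_S^\nu$, at the cost of enlarging $C$. ∎

### A.5. Proof of Result 1

The statistic $Q_{ST}$ is invariant under the transformations in (4). With Proposition 2, this proves the three "if" statements. The "only if" statements in (i) and (ii) are Result 2 with $\eta=0$. For (iii), part (ii) and Proposition 2 show that $\pi_S$ and $\pi^\nu_S$ have the same $B_{S0}$. They are then equal by Lemma 1(b). ∎

### A.6. Proof of Result 3

Part (i) follows from (9), (A.10) and Markov's inequality. For (ii), $g/n$ converges in distribution to $1/\chi^2_{\nu-d_S}$, and the corresponding normal mixture is (12).

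For (iii), take $\sigma=1$ and $y=\mu+\varepsilon$, and put $\alpha=(n-\nu)/2$ and $\Delta_S=\|(I-P_S)\mu\|^2$. The ratio $c_S^\nu/c_T^\nu$ is of exact order $n^{-(|S|-|T|)/2}$. Also $\mathrm{SSE}_T/n\to1$ in probability, and

$$\mathrm{SSE}_S-\mathrm{SSE}_T=\Delta_S+2\Delta_S^{1/2}Z_S-\|P_S\varepsilon\|^2+\|P_T\varepsilon\|^2,$$

where $Z_S$ is standard normal. The distributions of $\mathrm{SSE}_T$, $Z_S$ and the two squared norms do not depend on the design or the parameters, so the following statements are uniform.

If $S\supsetneq T$, then $\Delta_S=0$. Hence $Q_{ST}^{-\alpha}=O_P(1)$ and $B^\nu_{ST}\to0$.

If $S\not\supset T$, the displayed difference is at least $\Delta_S/2-2Z_S^2-\|P_S\varepsilon\|^2$. With probability tending to one, it exceeds $\Delta_n/3$ and $\mathrm{SSE}_T\le2n$. In that event,

$$\log B^\nu_{ST}\le\tfrac K2\log n+O(1)-\alpha\log\{1+\Delta_n/(6n)\}\ \longrightarrow\ -\infty .$$

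There are finitely many models, so (2) gives the result. ∎

### A.7. Proof of Result 4

Take $\sigma=1$, and let $H_S$ be the prior of $\beta_S$. Then

$$B_{S0}(y)=\int\exp\bigl(y^tV_S\beta-\|V_S\beta\|^2/2\bigr)H_S(d\beta).$$

This is a smooth, even, log-convex function of $(P_S-P_0)y$. It has expectation one under $M_0$ and, being a Laplace transform, it determines $H_S$. For the $g$-prior,

$$\log B_{ST}=\mathrm{const}+\lambda\|(P_S-P_T)y\|^2/2\quad\text{for }T\subset S,\qquad \lambda=g/(1+g),$$

so the criterion holds.

Conversely, assume the criterion, and use the unit vectors of Appendix A.3 with $T$ empty. There are smooth functions $h_i,h_j,h_{j|i},h_{i|j}$ such that $\log B_{j0}=h_j(e_j^ty)$ and

$$\log B_{\{i,j\},0}=h_i(e_i^ty)+h_{j|i}(e_{j|i}^ty)=h_j(e_j^ty)+h_{i|j}(e_{i|j}^ty).$$

The Hessian of the left side thus has eigenvectors $e_i$ and $e_j$, with eigenvalues $h_i''(e_i^ty)$ and $h_j''(e_j^ty)$. If $e_i^te_j\ne0$, these eigenvalues are equal. Their arguments vary independently, so both are constant. By connectedness and evenness, $h_j(a)=\mathrm{const}+\lambda a^2/2$ for all $j$, with one $\lambda$.

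For each $j\in S$, it follows that $\log B_{S0}-\lambda\|(P_S-P_0)y\|^2/2$ is invariant under translation by $x_j$. This function is therefore constant. Log-convexity and finite expectation give $0\le\lambda<1$. Hence $B_{S0}$, and so $H_S$, is that of the $g$-prior with $g=\lambda/(1-\lambda)$. ∎

### A.8. Proof of Result 5

We use standard facts about regular exponential families [Brown (1986)]. Each $M_S$ can be parametrized by the mean $\mu_S$ of the corresponding subvector of $u$, which ranges over an open convex set. The projection $\theta_T$ is the point of $\Theta_T$ with the same $\mu_T$ as $\theta$. For $T\subset S$ and $\theta\in\Theta_S$,

$$\mathrm{KL}(\theta,\theta_0)=\mathrm{KL}(\theta_T,\theta_0)+\mathrm{KL}(\theta,\theta_T). \tag{A.11}$$

Laplace's method in (14) is valid because the maximum likelihood estimates converge to interior points, and concavity of the log-likelihood makes the contribution from outside any neighborhood of the limit exponentially small.

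Under (15), the limit in (14) is $\log(c_S/c_T)-\nu\,\mathrm{KL}(\theta,\theta_T)$, by (A.11). This proves sufficiency.

Conversely, suppose that $\phi_S(\theta)-\phi_T(\theta_T)=F_{ST}\{\mathrm{KL}(\theta,\theta_T)\}$ for all $T\subsetneq S$.

*Continuity.* Start at $\theta'\in\Theta_T$ and move $\mu_S$ along a ray that keeps $\mu_T$ fixed. The projection on $\Theta_T$ stays at $\theta'$. The divergence $\mathrm{KL}(\cdot,\theta')$ is strictly convex in the mean, so it increases continuously and strictly from zero. Every $\theta\in\Theta_S$ lies on such a ray, and the ray can be prolonged beyond $\theta$. It follows that $F_{ST}$ is continuous on its domain, which is an interval starting at zero.

*A functional equation.* Let $T$ be a nonempty proper subset of $S$, and write $a=\mathrm{KL}(\theta_T,\theta_0)$ and $b=\mathrm{KL}(\theta,\theta_T)$. By (A.11),

$$F_{S0}(a+b)=F_{T0}(a)+F_{ST}(b). \tag{A.12}$$

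Fix $\theta$. Moving $\theta_T$ along a ray from $\theta_0$ within $M_T$ produces all values $a'$ in a neighborhood $A$ of $a$ in $[0,\infty)$. Take a segment from $\theta_T$ through $\theta$, prolonged slightly beyond $\theta$, and translate it in the mean space so that it starts at these nearby points. If $A$ and $\epsilon>0$ are small, the translated segments remain in the mean space, and on each of them the divergence from the starting point takes every value in $[0,b+\epsilon]$.

So (A.12) holds on the rectangle $A\times[0,b+\epsilon]$. Taking the mixed derivative in the sense of distributions shows that $F_{S0}$ is affine on $A+[0,b+\epsilon]$. If $a+b>0$, this interval contains $a+b$ in its interior. Thus $F_{S0}$ is locally affine at every positive point of its domain, and hence affine.

Setting $b=0$ in (A.12) shows that $F_{T0}$ is affine with the same slope. Any two nonempty sets are joined by nested steps through nonempty sets, so all the slopes have one value $-\nu$. Therefore

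$$\phi_S(\theta)=\phi_0(\theta_0)+\log c_S-\nu\,\mathrm{KL}(\theta,\theta_0),$$

which is (15). ∎
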